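\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\bS}{\mathbf S}
\newcommand{\conj}{\mathbf{conj}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\title[The Manhattan curve by counting in spheres]
{The Manhattan curve, counting in spheres\\ and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two left-invariant hyperbolic metrics on a non-elementary hyperbolic group, both quasi-isometric to a word metric. Cantrell and Tanaka proved that their Manhattan curve is continuously differentiable, and is straight exactly when the metrics are roughly similar. We give a short proof based on finite sums over spheres in a Cayley graph. Corners are excluded by joining two kinds of words at a variable position, and rigidity follows from one application of the Cauchy--Schwarz inequality. The proof uses no boundary measure, flow, automatic structure or ergodic theorem. The theorem on mean distortion follows as well.
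\end{abstract}

\maketitle

\section{Introduction}

Fix a non-elementary hyperbolic group $\G$ with identity $o$. We write $\Dc_\G$ for the family of left-invariant Gromov hyperbolic metrics on $\G$ that are quasi-isometric to a word metric. Two members $d, d_\ast$ are \emph{roughly similar} if $d_\ast-\tau d$ is bounded for some $\tau>0$. Each determines a stable translation length on the set $\conj$ of conjugacy classes,
\[
\ell[x]:=\lim_{k\to\infty}\frac{d(o,x^k)}{k}
\quad\text{and}\quad
\ell_\ast[x]:=\lim_{k\to\infty}\frac{d_\ast(o,x^k)}{k}.
\]
The \emph{Manhattan curve} $\Cc_M$ of $(d,d_\ast)$ is the boundary of the region in $\R^2$ where the series
\[
\Qc(a,b):=\sum_{[x]\in\conj}\exp(-a\ell_\ast[x]-b\ell[x])
\]
converges. Our purpose is to give an elementary proof of the main theorem of Cantrell and Tanaka \cite[Theorem 1.1]{CT}.

\begin{theorem}\label{Thm:main}
For all $d,d_\ast\in\Dc_\G$, the curve $\Cc_M$ is the graph of a continuously differentiable convex function $\theta:\R\to\R$. If $d$ and $d_\ast$ are roughly similar, then $\theta$ is affine, and otherwise it is strictly convex. In particular, $\Cc_M$ is a straight line precisely when the two metrics are roughly similar.
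\end{theorem}

Let $B(o,r)$ be the closed ball of radius $r$ for $d$, and let $v:=\limsup_{r\to\infty}r^{-1}\log\#B(o,r)$. Define $v_\ast$ in the same way from $d_\ast$. Both numbers are positive and finite. We also recover \cite[Theorem 1.2]{CT}.

\begin{theorem}\label{Thm:distortion}
For all $d,d_\ast\in\Dc_\G$, the mean distortion
\[
\tau(d_\ast/d):=\lim_{r\to\infty}\frac{1}{\#B(o,r)}\sum_{x\in B(o,r)}\frac{d_\ast(o,x)}{r}
\]
exists, equals $-\theta'(0)$ and is at least $v/v_\ast$. The following conditions are equivalent:
\begin{enumerate}
\item[\upshape(1)] $\tau(d_\ast/d)=v/v_\ast$;
\item[\upshape(2)] $\ell_\ast=c\ell$ for some $c>0$;
\item[\upshape(3)] the metrics $d$ and $d_\ast$ are roughly similar.
\end{enumerate}
\end{theorem}

We do not treat the higher regularity which holds for word metrics and for strongly hyperbolic metrics \cite{CT,CT2}.

\subsection{Historical background}

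The curve goes back to Burger \cite{Burger}, who studied pairs of convex cocompact actions in rank one. Sharp proved its analyticity for closed hyperbolic surfaces \cite{Sharp}. Furman initiated the study of rough similarity in $\Dc_\G$ through measures on the boundary \cite{Furman}.

The proof in \cite{CT} attaches a Patterson--Sullivan measure to each point of $\Cc_M$ and turns it into an invariant measure for a topological flow. It shows that these measures are ergodic and vary continuously, and then applies Kingman's theorem. Rigidity is obtained from Lebesgue differentiation and double ergodicity. Cantrell, Reyes and Sert extended the result to several potentials, with strict convexity \cite{CRS}. Reyes and Wang \cite{RW} and Kim, Oh and Zimmer \cite{KOZ} adapted the approach by flows to relatively Anosov groups.

The work closest to ours is that of Cantrell, Carrasco, Corso and Rodriguez Hertz \cite{CCCR}. They recover the results of \cite{CT} by passing to a subshift of finite type and using the thermodynamic formalism of quasimorphisms, in which each quasimorphism has a unique equilibrium state. Like them, and like \cite[Section 4]{CT}, we view $\Cc_M$ as the zero set of a pressure function. We establish the properties of this function directly in the group, without a coding or equilibrium states.

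\subsection{Outline of proofs}

Give each $x\in\G$ the weight $\exp(-ad_\ast(o,x)-bd(o,x))$, and cut a geodesic word into at most five blocks. These blocks are independent up to bounded errors (Lemma \ref{Lem:blocks}). The rest of the proof has three parts.

First, the sphere of radius $n$ has total weight comparable to $e^{np(a,b)}$ for a convex function $p$, and $\Cc_M=\{p=0\}$. The estimate on spheres is obtained as in Bowen's work on specification \cite{Bowen}. The passage to conjugacy classes follows the scheme of Coornaert and Knieper \cite{CK}; compare \cite[Proposition 3.1]{CT}.

Second, suppose that $p$ has a corner. Each of the two one-sided slopes is then realized by a definite proportion of the weight of every large sphere. A word of the first kind followed by a word of the second kind realizes an intermediate slope, which depends on the position of the junction. Uncountably many slopes would thus carry a positive proportion of the weight, which is impossible. The idea that one-sided derivatives are realized with positive mass comes from Heurteaux's work on quasi-Bernoulli measures \cite{Heurteaux}, where it is combined with a zero-one law. In place of that law we use a version of Landau's domain wall argument against the coexistence of phases in dimension one; see \cite{Thouless,SS}.

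Third, suppose that $\Cc_M$ contains a segment. We count the approximate occurrences of a fixed element $x$ in a long word, and estimate the first two moments of this count, as in the Borel--Cantelli lemma of Kochen and Stone \cite{KS}. The Cauchy--Schwarz inequality then shows that the weights of $x$ at the two ends of the segment are comparable, uniformly in $x$. This is rough similarity.

\subsection{Organization of the paper}

Section \ref{Sec:prelim} lists the standard facts we use and proves the estimate on blocks. Section \ref{Sec:curve} carries out the three parts above and deduces both theorems.

\medskip

\noindent\textbf{Notation}: We write $f\lesssim g$ if $f\le Cg$ for a constant $C>0$, and $f\asymp g$ if also $g\lesssim f$. These constants, and those in $O(1)$, may depend on the group, the metrics and the potentials. They never depend on the group elements, subsets or radii under consideration.

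\section{Preliminaries}\label{Sec:prelim}

\subsection{Hyperbolic groups}

Choose a finite symmetric generating set $S$, with word length $|x|$, word metric $d_S$ and spheres $\bS_n:=\{x:|x|=n\}$. Put $(x|y):=(|x|+|y|-|x^{-1}y|)/2$. Hyperbolicity provides $\delta\ge0$ such that
\begin{equation}\label{Eq:four}
d_S(x,y)+d_S(z,w)\le\max\{d_S(x,z)+d_S(y,w),\ d_S(x,w)+d_S(y,z)\}+2\delta
\end{equation}
for all $x,y,z,w\in\G$. Equivalently, $(x|y)\ge\min\{(x|z),(z|y)\}-\delta$ for all $x,y,z$. We use four standard facts. For the first three see \cite[Chapitres 5, 7 et 8]{GH} and \cite[Chapitre 3]{CDP}; the last is \cite[Theorem 4.1]{BS}.
\begin{itemize}
\item[(H1)] (Morse lemma.) In a geodesic $\delta$-hyperbolic space, two $(L,C)$-quasi-geodesic segments with the same endpoints are within a Hausdorff distance depending only on $L,C,\delta$. In the Cayley graph, the same holds for two $(L,C)$-quasi-geodesic lines at finite Hausdorff distance.
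\item[(H2)] (Local-to-global principle.) For each $K\ge0$ there are $n_0,L,C\ge1$ with the following property. An edge path in the Cayley graph is an $(L,C)$-quasi-geodesic if each subpath of length $l\le n_0$ has endpoints at distance at least $l-K$.
\item[(H3)] There are $g,h\in\G$ such that $g^k,g^{-k},h^k,h^{-k}$ converge to four distinct boundary points as $k\to\infty$.
\item[(H4)] Every hyperbolic metric space embeds isometrically in a geodesic hyperbolic space.
\end{itemize}

The next lemma is well known (see \cite{AL,GMM}), and we include its proof.

\begin{lemma}\label{Lem:extension}
There is an integer $R\ge1$ such that for all $x,y\in\G$, some $f\in\G$ with $|f|\le R$ satisfies $|xfy|\ge|x|+|y|$.
\end{lemma}

\begin{proof}
By (H3), the Gromov products of distinct members of $F:=\{g^{\pm k},h^{\pm k}\}$ are at most a constant $D$ independent of $k$. Fix $k$ so large that all four members have length greater than $4D+6\delta$. For any $w\in\G$, hyperbolicity allows at most one $f\in F$ with $(w|f)>D+\delta$. Since $F=F^{-1}$, we can choose $f\in F$ with both $(x^{-1}|f)$ and $(f^{-1}|y)$ at most $D+\delta$. Applying \eqref{Eq:four} to the points $x^{-1},f,o,fy$ gives
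\[
|x|+|y|+2|f|-4D-4\delta\le|xf|+|fy|\le\max\{|x|+|y|,\ |xfy|+|f|\}+2\delta.
\]
The maximum therefore exceeds $|x|+|y|+|f|$, so $|xfy|>|x|+|y|$.
\end{proof}

\subsection{Potentials}

The following is a variant of the tempered potentials of \cite{CT} and the hyperbolic metric potentials of \cite{CRS}.

\begin{definition}
A \emph{potential} is a function $\psi:\G\to\R$ such that for every $K\ge0$,
\[
\sup\big\{|\psi(xy)-\psi(x)-\psi(y)| \ : \ |xy|\ge|x|+|y|-K\big\}<\infty.
\]
\end{definition}

Potentials form a vector space containing the word length. The definition also gives
\begin{equation}\label{Eq:perturb}
\psi(gxh)=\psi(x)+O(1)\quad\text{for all $x\in\G$, when $g,h$ range over a fixed finite set}.
\end{equation}

\begin{lemma}\label{Lem:metric}
If $d\in\Dc_\G$, then $x\mapsto d(o,x)$ is a potential.
\end{lemma}

\begin{proof}
Suppose that $|xy|\ge|x|+|y|-K$. Word geodesics from $o$ to $x$ and from $x$ to $xy$ together form a $(1,K)$-quasi-geodesic for $d_S$, hence a quasi-geodesic for $d$ with constants independent of $x,y$. Embed $(\G,d)$ as in (H4). By (H1), the point $x$ lies within a uniform distance $D$ of a geodesic from $o$ to $xy$. Thus $0\le d(o,x)+d(o,y)-d(o,xy)\le2D$.
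\end{proof}

\subsection{Blocks and pressure}

Fix a geodesic word for each element of $\G$. Given integers $n_i\ge0$ with $n_1+\dots+n_k=n$, cutting the word of $z\in\bS_n$ gives a factorization $z=z_1\cdots z_k$ into \emph{blocks} $z_i\in\bS_{n_i}$. For sets $A_i\subset\bS_{n_i}$, let
\[
[A_1,\dots,A_k]:=\{z\in\bS_n \ : \ z_i\in A_i\text{ for all }i\}.
\]
Let $T:=\{x:|x|\le9R+2\delta\}$, with $R$ from Lemma \ref{Lem:extension}. For $A\subset\bS_n$ and a potential $\psi$, put
\[
A^+:=TAT\cap\bS_n\quad\text{and}\quad W_\psi(A):=\sum_{x\in A}e^{-\psi(x)}.
\]
Note that $\bS_n^+=\bS_n$.

\begin{lemma}\label{Lem:blocks}
For every potential $\psi$, all $k\le5$ and all sets $A_i\subset\bS_{n_i}$,
\[
W_\psi([A_1,\dots,A_k])\lesssim\prod_{i=1}^kW_\psi(A_i)\lesssim W_\psi([A_1^+,\dots,A_k^+]).
\]
If $\f$ is another potential, the same constants can be used for all $\psi-t\f$ with $|t|\le1$.
\end{lemma}

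\begin{proof}
The first inequality holds because $z$ is determined by its blocks and $\psi(z)=\sum_i\psi(z_i)+O(1)$.

For the second, take $x_i\in A_i$ and put $m_i:=n_1+\dots+n_i$ and $n:=m_k$. By Lemma \ref{Lem:extension}, we can successively choose $f_1,\dots,f_{k-1}$ of length at most $R$ so that the products $y_i:=x_1f_1x_2\cdots f_{i-1}x_i$ satisfy $m_i\le|y_i|\le m_i+4R$. Let $z\in\bS_n$ lie on a geodesic from $o$ to $y_k$, and let $z_1,\dots,z_k$ be its blocks. Then $d_S(y_k,z)\le4R$, and so $d_S(y_i,z)\le n-m_i+8R$. Applying \eqref{Eq:four} to the points $y_i$, $z_1\cdots z_i$, $o$, $z$ gives
\[
d_S(y_i,z_1\cdots z_i)+n\le n+8R+2\delta.
\]
Hence $g_i:=y_i^{-1}z_1\cdots z_i$ has length at most $8R+2\delta$. With $g_0=f_0=o$, we obtain
\[
z_i=g_{i-1}^{-1}f_{i-1}x_ig_i\in Tx_iT.
\]
We have constructed a map from $A_1\times\dots\times A_k$ to $[A_1^+,\dots,A_k^+]$. It is at most $(\#T)^{2k}$-to-one since $x_i\in Tz_iT$, and $\psi(z)=\sum_i\psi(x_i)+O(1)$ by \eqref{Eq:perturb}. This proves the second inequality.

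Finally, each $O(1)$ term for $\psi-t\f$ is bounded by the sum of the bounds for $\psi$ and $\f$.
\end{proof}

In particular, $W_\psi(\bS_{m+n})\asymp W_\psi(\bS_m)W_\psi(\bS_n)$. Thus for some $C$ the sequence $\log W_\psi(\bS_n)+C$ is subadditive, while $\log W_\psi(\bS_n)-C$ is superadditive. By Fekete's lemma, the \emph{pressure} $P(\psi):=\lim_{n\to\infty}n^{-1}\log W_\psi(\bS_n)$ exists, is finite, and satisfies
\begin{equation}\label{Eq:sphere}
W_\psi(\bS_n)\asymp e^{nP(\psi)}\quad\text{for all $n\ge0$}.
\end{equation}
The constants are again uniform over $\psi-t\f$ with $|t|\le1$. H\"older's inequality shows that $P$ is convex, and clearly $P(\psi+c|\cdot|)=P(\psi)-c$ for $c\in\R$.

\section{Regularity and rigidity of the Manhattan curve}\label{Sec:curve}

Fix $d,d_\ast\in\Dc_\G$ and set
\[
\psi_{a,b}(x):=ad_\ast(o,x)+bd(o,x)\quad\text{and}\quad p(a,b):=P(\psi_{a,b}).
\]
Each $\psi_{a,b}$ is a potential by Lemma \ref{Lem:metric}.

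\subsection{The curve as a level set}

\begin{proposition}\label{Prop:conj}
We have $\Qc(a,b)<\infty$ if and only if $p(a,b)<0$.
\end{proposition}

\begin{proof}
Write $\psi:=\psi_{a,b}$, and take $n_0$ from (H2) with $K=3R$. Let $\Rc$ be the set of $x$ with $|x|\ge n_0$ such that every cyclic permutation of the word of $x$ represents an element of length at least $|x|-3R$. For $x\in\Rc$, repeating this word in both directions traces a line $\gamma_x$ through the powers of $x$. By (H2), these lines are quasi-geodesics with uniform constants. Hence (H1) gives $|x^{k+1}|\ge|x^k|+|x|-O(1)$, and so $\psi(x^{k+1})=\psi(x^k)+\psi(x)+O(1)$ for all $k\ge0$. Averaging over $k$ yields
\begin{equation}\label{Eq:stable}
a\ell_\ast[x]+b\ell[x]=\psi(x)+O(1)\quad\text{for $x\in\Rc$}.
\end{equation}
A shortest element of a conjugacy class belongs to $\Rc$ unless its length is less than $n_0$. Therefore $\Qc(a,b)\lesssim1+\sum_nW_\psi(\bS_n)$, which is finite when $p(a,b)<0$.

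For the converse, suppose that $x$ and $y=h^{-1}xh$ both belong to $\Rc$. The line $h\gamma_y$ passes through the points $x^kh$ for $k\in\Z$, so it is at finite Hausdorff distance from $\gamma_x$. By (H1), the point $h$ is uniformly close to $\gamma_x$. That is, $h=x^kwg$, where $w$ is one of the $|x|$ proper prefixes of the word of $x$ and $|g|=O(1)$. Since $y=(wg)^{-1}x(wg)$, the class $[x]$ contains $\lesssim|x|$ elements of $\Rc$. Taking $x$ shortest among them, we get $\sum_{y\in\Rc\cap[x]}1/|y|\lesssim1$. Together with \eqref{Eq:stable}, this shows that
\[
\Qc(a,b)\gtrsim\sum_{y\in\Rc}\frac{e^{-\psi(y)}}{|y|}.
\]

Now let $x$ be any element with $|x|\ge n_0+R$. Choose $f$ with $|f|\le R$ and $|xfx|\ge2|x|$, and put $y:=xf$. Then $|y|\ge n_0$ and $|y^2|\ge2|y|-3R$. Every cyclic permutation of the word of $y$ is a subword of its square, so $y\in\Rc$. The map $x\mapsto y$ has bounded multiplicity and changes both $\psi$ and the length by $O(1)$. Hence
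\[
\Qc(a,b)\gtrsim\sum_{n\ge n_0+R}\frac{W_\psi(\bS_n)}{n},
\]
which is infinite when $p(a,b)\ge0$, by \eqref{Eq:sphere}.
\end{proof}

The function $p$ is convex, hence continuous. Choose $L>0$ such that $d(o,x)$ and $d_\ast(o,x)$ are at least $|x|/L-O(1)$. Then
\begin{equation}\label{Eq:decrease}
p(a+s,b+t)\le p(a,b)-(s+t)/L\quad\text{for $s,t\ge0$}.
\end{equation}
So for each $a$ there is exactly one number $\theta(a)$ with $p(a,\theta(a))=0$. The function $\theta$ is strictly decreasing, and it is convex because its epigraph is $\{p\le0\}$. By Proposition \ref{Prop:conj}, the series $\Qc(a,b)$ converges exactly when $b>\theta(a)$. Thus $\Cc_M$ is the graph of $\theta$.

\subsection{The $C^1$-regularity}

\begin{proposition}\label{Prop:C1}
For all potentials $\psi$ and $\f$, the function $q(t):=P(\psi-t\f)$ is differentiable at $0$.
\end{proposition}

\begin{proof}
Adding a multiple of the word length to $\psi$, we may assume that $q(0)=0$, so that $W_\psi(\bS_n)\asymp1$. Let $\alpha_-\le\alpha_+$ be the left and right derivatives of the convex function $q$ at $0$. For $\alpha\in\R$, define
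\[
E_n(\alpha,\e):=\{x\in\bS_n:|\f(x)-\alpha n|\le\e n\}
\quad\text{and}\quad
\omega(\alpha):=\inf_{\e>0}\liminf_{n\to\infty}W_\psi(E_n(\alpha,\e)).
\]
For finitely many distinct values of $\alpha$, the sets $E_n(\alpha,\e)$ with a given $n\ge1$ are disjoint once $\e$ is small. Hence all finite sums of $\omega$ over distinct points are at most $\sup_nW_\psi(\bS_n)$, and the set $\{\omega>0\}$ is countable. We show that it contains $[\alpha_-,\alpha_+]$, which forces $\alpha_-=\alpha_+$.

\emph{The endpoints.} Take either $\alpha=\alpha_+$ and $s>0$, or $\alpha=\alpha_-$ and $s<0$. On $\bS_n$ put $u(x):=\exp(s(\f(x)/n-\alpha))$. For $k=0,1,2$ and $n\ge2|s|$, the uniform estimate \eqref{Eq:sphere} gives
\[
\sum_{x\in\bS_n}u(x)^ke^{-\psi(x)}\asymp\exp\big(nq(ks/n)-ks\alpha\big),
\]
with constants independent of $s$. The right side tends to $1$ as $n\to\infty$. So there is $M\ge1$, independent of $s$, such that all three sums lie in $[1/M,M]$ once $n$ is large in terms of $s$. Let $\eta:=1/(4M^2)$. Every $u>0$ satisfies
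\[
u\le\eta+\eta u^2+\eta^{-1}\mathbf 1_{\{\eta\le u\le1/\eta\}}.
\]
Summing over $\bS_n$ against $e^{-\psi}$, we obtain
\[
\frac1M\le\frac1{2M}+\frac1\eta\,W_\psi\Big(E_n\Big(\alpha,\frac{\log(1/\eta)}{|s|}\Big)\Big)
\]
for all large $n$. Since $|s|$ can be arbitrarily large, $\omega(\alpha)\ge\eta/(2M)>0$.

\emph{The intermediate points.} Let $\alpha=\lambda\alpha_-+(1-\lambda)\alpha_+$ with $0<\lambda<1$. Fix $\e>0$ and put $j:=\lfloor\lambda n\rfloor$. By \eqref{Eq:perturb}, every
\[
z\in[E_j(\alpha_-,\e)^+,\ E_{n-j}(\alpha_+,\e)^+]
\]
satisfies $|\f(z)-j\alpha_--(n-j)\alpha_+|\le\e n+O(1)$. Thus $z\in E_n(\alpha,2\e)$ if $n$ is large, and Lemma \ref{Lem:blocks} gives
\[
W_\psi(E_n(\alpha,2\e))\gtrsim W_\psi(E_j(\alpha_-,\e))\,W_\psi(E_{n-j}(\alpha_+,\e)),
\]
with a constant independent of $\e$. Therefore $\omega(\alpha)\gtrsim\omega(\alpha_-)\omega(\alpha_+)>0$.
\end{proof}

\subsection{Rigidity}

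\begin{proposition}\label{Prop:rigidity}
Let $\psi_0,\psi_1$ be potentials and $\psi:=(\psi_0+\psi_1)/2$. If $P(\psi_0)=P(\psi_1)=P(\psi)=0$, then $\psi_0-\psi_1$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{Eq:sphere}, every sphere has weight $\asymp1$ for each of the three potentials. Fix $x\in\bS_m$ with $m\ge1$ and let $X:=\{x\}^+$. By \eqref{Eq:perturb}, we have $W_{\psi_0}(X)\lesssim e^{-\psi_0(x)}$. For $n\ge m$, put
\[
U_j:=[\bS_j,X,\bS_{n-m-j}]\quad\text{for $0\le j\le n-m$},
\]
and let $N(z)$ be the number of sets $U_j$ containing $z\in\bS_n$. The second inequality of Lemma \ref{Lem:blocks}, with middle set $\{x\}$, gives $W_\psi(U_j)\gtrsim e^{-\psi(x)}$. Hence
\[
\sum_{z\in\bS_n}N(z)e^{-\psi(z)}\gtrsim(n-m+1)e^{-\psi(x)}.
\]
If $j\ge i+m$, then $U_i\cap U_j=[\bS_i,X,\bS_{j-i-m},X,\bS_{n-m-j}]$. The first inequality of the lemma then gives $W_{\psi_0}(U_i\cap U_j)\lesssim e^{-2\psi_0(x)}$. There are at most $2mn$ pairs with $|i-j|<m$, and for these we use $W_{\psi_0}(U_i\cap U_j)\lesssim1$. Hence
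\[
\sum_{z\in\bS_n}N(z)^2e^{-\psi_0(z)}=\sum_{i,j}W_{\psi_0}(U_i\cap U_j)\lesssim n^2e^{-2\psi_0(x)}+mn.
\]
The Cauchy--Schwarz inequality now yields
\[
(n-m+1)^2e^{-2\psi(x)}
\lesssim\sum_{z\in\bS_n}N(z)^2e^{-\psi_0(z)}\cdot\sum_{z\in\bS_n}e^{-\psi_1(z)}
\lesssim n^2e^{-2\psi_0(x)}+mn,
\]
with constants independent of $x$ and $n$. Dividing by $n^2$ and letting $n\to\infty$, we find $e^{\psi_0(x)-\psi_1(x)}\lesssim1$. Exchanging $\psi_0$ and $\psi_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We have seen that $\Cc_M$ is the graph of the convex function $\theta$. By Proposition \ref{Prop:C1}, both partial derivatives of $p$ exist everywhere. A finite convex function on $\R^2$ with this property is $C^1$ \cite[Theorems 25.2 and 25.5]{Rockafellar}. Since $\partial p/\partial b\le-1/L$ by \eqref{Eq:decrease}, the implicit function theorem shows that $\theta$ is $C^1$.

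If $d_\ast-\tau d$ is bounded, then $p(a,b)=p(0,b+\tau a)$, so $\theta(a)=\theta(0)-\tau a$. Conversely, if $\theta$ is not strictly convex, then it is affine on some interval $[a_0,a_1]$ with $a_0<a_1$. Proposition \ref{Prop:rigidity} applies to $\psi_i:=\psi_{a_i,\theta(a_i)}$ and shows that
\[
(a_1-a_0)\,d_\ast(o,x)-(\theta(a_0)-\theta(a_1))\,d(o,x)
\]
is bounded. Since $\theta(a_0)>\theta(a_1)$ and both metrics are left-invariant, they are roughly similar.
\end{proof}

\subsection{The mean distortion}

\begin{proof}[Proof of Theorem \ref{Thm:distortion}]
By \eqref{Eq:sphere}, the series $\sum_{x\in\G}e^{-\psi_{a,b}(x)}$ converges exactly when $b>\theta(a)$. In particular, $\theta(0)=v$ and $\theta(v_\ast)=0$.

We first check the classical bound $\#B(o,r)\gtrsim e^{vr}$. Cut the word of $x\in B(o,r+s)$ after its longest prefix lying in $B(o,r)$. By Lemma \ref{Lem:metric}, the remaining block lies in $B(o,s+C)$ for a constant $C$. Thus $\#B(o,r+s)\le\#B(o,r)\,\#B(o,s+C)$, and iteration gives $e^{vs}\le\#B(o,s+C)$ for all $s>0$.

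Put $\tau:=-\theta'(0)$ and $\f(x):=d_\ast(o,x)-\tau d(o,x)$, and fix $0<\e<1$. For some small $t>0$ we have $\theta(\pm t)<v\mp t\tau+t\e/2$. Adding the two corresponding convergent series, we get
\[
\sum_{x\in\G}\exp\big(t|\f(x)|-(v+t\e/2)\,d(o,x)\big)<\infty.
\]
So the number of $x\in B(o,r)$ with $|\f(x)|>\e r$ is $O(e^{(v-t\e/2)r})$, a vanishing proportion of $B(o,r)$. By the definition of $v$, the ball $B(o,(1-\e)r)$ is also a vanishing proportion. All remaining points satisfy $|d_\ast(o,x)/r-\tau|\le(1+\tau)\e$. Since $d_\ast(o,x)/r$ is bounded on $B(o,r)$ uniformly in $r\ge1$, the mean distortion exists and equals $\tau$.

Convexity gives $0=\theta(v_\ast)\ge v-\tau v_\ast$, that is, $\tau\ge v/v_\ast$. The inequality is strict when $\theta$ is strictly convex, so (1) implies (3) by Theorem \ref{Thm:main}. The definition of the stable length shows that (3) implies (2). Finally, if (2) holds, then $\Qc(a,b)=\Qc(0,b+ca)$. Hence $\theta(a)=v-ca$ and $\tau=c=v/v_\ast$, which is (1).
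\end{proof}

\begin{thebibliography}{CCCR26}

\bibitem[AL02]{AL}
G.~N. Arzhantseva and I.~G. Lysenok, \emph{Growth tightness for word hyperbolic groups}, Math. Z. \textbf{241} (2002), 597--611.

\bibitem[BS00]{BS}
M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem[Bow74]{Bowen}
R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

\bibitem[Bur93]{Burger}
M.~Burger, \emph{Intersection, the Manhattan curve, and Patterson--Sullivan theory in rank 2}, Internat. Math. Res. Notices (1993), no.~7, 217--225.

\bibitem[CCCR26]{CCCR}
S.~Cantrell, P.~D. Carrasco, E.~Corso and F.~Rodriguez Hertz, \emph{The moduli space of quasimorphisms on subshifts and its pressure geometry}, arXiv:2610.26778.

\bibitem[CRS24]{CRS}
S.~Cantrell, E.~Reyes and C.~Sert, \emph{The joint translation spectrum and Manhattan manifolds}, arXiv:2411.06375.

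\bibitem[CT21]{CT}
S.~Cantrell and R.~Tanaka, \emph{The Manhattan curve, ergodic theory of topological flows and rigidity}, arXiv:2104.13451.

\bibitem[CT22]{CT2}
S.~Cantrell and R.~Tanaka, \emph{Invariant measures of the topological flow and measures at infinity on hyperbolic groups}, arXiv:2206.02282.

\bibitem[CDP90]{CDP}
M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[CK02]{CK}
M.~Coornaert and G.~Knieper, \emph{Growth of conjugacy classes in Gromov hyperbolic groups}, Geom. Funct. Anal. \textbf{12} (2002), 464--478.

\bibitem[Fur02]{Furman}
A.~Furman, \emph{Coarse-geometric perspective on negatively curved manifolds and groups}, in Rigidity in dynamics and geometry, Springer, 2002, 149--166.

\bibitem[GH90]{GH}
\'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

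\bibitem[GMM18]{GMM}
S.~Gou\"ezel, F.~Math\'eus and F.~Maucourant, \emph{Entropy and drift in word hyperbolic groups}, Invent. Math. \textbf{211} (2018), 1201--1255.

\bibitem[Heu98]{Heurteaux}
Y.~Heurteaux, \emph{Estimations de la dimension inf\'erieure et de la dimension sup\'erieure des mesures}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{34} (1998), 309--338.

\bibitem[KOZ26]{KOZ}
D.~M. Kim, H.~Oh and A.~Zimmer, \emph{Strict concavity of the growth indicator function for relatively Anosov groups}, arXiv:2607.13760.

\bibitem[KS64]{KS}
S.~Kochen and C.~Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

\bibitem[RW26]{RW}
E.~Reyes and T.~Wang, \emph{Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups}, arXiv:2607.13730.

\bibitem[Roc70]{Rockafellar}
R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

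\bibitem[Sha98]{Sharp}
R.~Sharp, \emph{The Manhattan curve and the correlation of length spectra on hyperbolic surfaces}, Math. Z. \textbf{228} (1998), 745--750.

\bibitem[SS81]{SS}
B.~Simon and A.~D. Sokal, \emph{Rigorous entropy-energy arguments}, J. Statist. Phys. \textbf{25} (1981), 679--694.

\bibitem[Tho69]{Thouless}
D.~J. Thouless, \emph{Long-range order in one-dimensional Ising systems}, Phys. Rev. \textbf{187} (1969), 732--733.

\end{thebibliography}

\end{document}
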